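\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\begin{center}
{\Large\bf SPDEs with measurable or distributional diffusion\\[4pt]
coefficients: pathwise uniqueness from additive white noise}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract.}
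We consider the stochastic heat equation on $[0,1]$ with a multiplicative colored noise $H(Y)\dot W$ and nonhomogeneous Dirichlet, Neumann or mixed boundary conditions. We show that an independent additive space-time white noise, however small, removes the Yamada--Watanabe restriction on $H$. If $W$ has bounded covariance, then strong existence, pathwise uniqueness and the comparison theorem hold for all bounded measurable drift and diffusion coefficients. They persist when $H$ is a distribution of regularity $\beta>-1/4$. For a covariance bounded by $|x-y|^{-\alpha}$ the condition is $\beta>\alpha-1/4$. No ellipticity of $H$ is assumed. For systems with bounded covariance, every positive H\"older exponent suffices.

\medskip
\noindent\textit{Mathematics Subject Classifications (2020)}: 60H15; 60H50.

\medskip
\noindent\textit{Key words and phrases}: Stochastic partial differential equation; colored noise; regularization by noise; measurable diffusion coefficient; pathwise uniqueness; comparison theorem.
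\end{quote}

\section{Introduction and main results}

The density of one-dimensional super-Brownian motion solves an equation of the form
\begin{equation}\label{old}
\partial_tY_t(x)=\tfrac12\Delta Y_t(x)+G(Y_t(x))+H(Y_t(x))\dot W_t(x)
\end{equation}
with $H(z)=\sqrt z$. This example raised the question of how irregular $H$ may be if the noise is to determine the solution. For space-time white noise, pathwise uniqueness holds when $H$ is H\"older continuous of order $\beta>3/4$ (Mytnik and Perkins \cite{MP}) or $\beta=3/4$ (Li \textit{et al.} \cite{LXY}). It can fail for $\beta<3/4$ (Mueller \textit{et al.} \cite{MMP}), and it fails for super-Brownian motion itself (Li and Sun \cite{LS}). For uniformly positive $H$ of any H\"older order, Han \cite{Han} proved uniqueness in law. For colored noise with covariance bounded by $|x-y|^{-\alpha}$, Rippl and Sturm \cite{RS} obtained pathwise uniqueness for $\beta>1/2+\alpha/4$, improving on Mytnik \textit{et al.} \cite{MPS}. For bounded covariance on $[0,1]$, with nonhomogeneous boundary conditions, Xiong and Yang \cite{XY} obtained comparison, pathwise uniqueness and strong existence for $\beta\ge1/2$.

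The exponent $1/2$ cannot be lowered in that setting. With constant covariance and zero Neumann data, \eqref{old} contains the equation $\dd Y=H(Y)\,\dd B$. There pathwise uniqueness fails for $H=\mathrm{sgn}$, for $H(z)=|z|^\beta\wedge1$ with $\beta<1/2$, and for some uniformly positive H\"older functions (Barlow \cite{Barlow}).

The drift behaves differently. Gy\"ongy and Pardoux \cite{GP} showed that additive white noise gives strong well-posedness for every bounded measurable $G$, and Athreya \textit{et al.} \cite{ABLM} reached distributional drifts. In this paper we prove that white noise regularizes the diffusion coefficient as well. We study
\begin{equation}\label{spde}
\partial_tY_t(x)=\tfrac12\Delta Y_t(x)+G(Y_t(x))+H(Y_t(x))\dot W_t(x)+\sigma\dot\xi_t(x),\qquad t>0,\ x\in(0,1),
\end{equation}
where $\sigma>0$ is any constant and $\xi$ is a space-time white noise. The Gaussian noise $W$ is independent of $\xi$ and white in time. Its spatial covariance $\kappa$ satisfies
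\begin{equation}\label{kappa}
|\kappa(x,y)|\le\kappa_0|x-y|^{-\alpha}\qquad\text{for some }0\le\alpha<1.
\end{equation}
Both are noises with respect to one filtration $(\F_t)$. The noises of \cite{XY} correspond to $\alpha=0$.

We need some notation. Let $\HH$ be the Hilbert space obtained by completing $L^2[0,1]$, modulo null vectors, under $|\phi|_\HH^2=\iint\kappa(x,y)\phi(x)\phi(y)\dd x\dd y$. Note that $|\phi|_\HH\le C\|\phi\|_{L^2}$. Then $W$ is a cylindrical Brownian motion on $\HH$, and $\int a_s\dd W_s$ denotes the integral of a predictable $\HH$-valued process. We write $\|\cdot\|_q$ for the $L^q(\Omega)$-norm of a real or $\HH$-valued random variable.

Let $\varphi_\varepsilon$ be the centered Gaussian density of variance $\varepsilon$, and put $\Gamma_\varepsilon f=\varphi_\varepsilon*f$. For $-1\le e<1$ we define a space $\CC^e$ with norm $[\,\cdot\,]_e$. For $e>0$ it is the usual space of bounded H\"older functions on $\R$. For $e=0$ it consists of all bounded \emph{Borel} functions, with the supremum norm. For $e<0$ it is the Besov space of tempered distributions with
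\[
[f]_e=\sup_{0<\varepsilon\le1}\varepsilon^{-e/2}[\Gamma_\varepsilon f]_0<\infty .
\]

Let $\mu_0,\mu_1$ be continuous functions on $[0,\infty)$. We impose one of the following boundary conditions:
\begin{itemize}
\item[(C1)] $Y_t(0)=\mu_0(t)$, \ $Y_t(1)=\mu_1(t)$;
\item[(C2)] $\nabla Y_t(0)=\mu_0(t)$, \ $\nabla Y_t(1)=\mu_1(t)$;
\item[(C3)] $Y_t(0)=\mu_0(t)$, \ $\nabla Y_t(1)=\mu_1(t)$;
\item[(C4)] $\nabla Y_t(0)=\mu_0(t)$, \ $Y_t(1)=\mu_1(t)$.
\end{itemize}
The initial function $Y_0\in C[0,1]$ is assumed to agree with the Dirichlet data at time $0$. All data are deterministic, and $\tilde Y$ denotes the solution of the heat equation with these data. Let $p_t(x,y)=p_t^x(y)$ be the heat kernel for the corresponding homogeneous condition, and let $P_t$ be its semigroup. Let $d(x)$ be the distance from $x$ to the set of Dirichlet endpoints, with $d=\infty$ under (C2). Put
\[
\theta_t(x)=1\wedge\frac{d(x)}{\sqrt t},\qquad \omega_t(x)=t^{-\alpha/4}\theta_t(x).
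\]

\begin{definition}\label{def}
Let $H\in\CC^\beta$. An adapted, jointly continuous random field $Y$ is a solution to \eqref{spde} if, for all $t$ and $x$, almost surely,
\begin{equation}\label{mild}
\begin{aligned}
Y_t(x)={}&\tilde Y_t(x)+\int_0^tP_{t-s}G(Y_s)(x)\dd s+\int_0^tp^x_{t-s}H(Y_s)\,\dd W_s\\
&+\sigma\int_0^t\!\!\int_0^1p^x_{t-s}(y)\xi(\dd s,\dd y).
\end{aligned}
\end{equation}
For $\beta\ge0$ nothing more is required. For $\beta<0$, the symbol $p_t^xH(Y_s)$ stands for the limit of $p_t^x\,\Gamma_\varepsilon H(Y_s)$ in $\HH$, in probability, as $\varepsilon\to0$. In this case we require that the limit exist and that, for all $T>0$ and $q\ge2$,
\begin{equation}\label{class}
\sup_{0<\varepsilon\le1}\|p_t^x\,\Gamma_\varepsilon H(Y_s)\|_q\le C_{q,T}\,\omega_t(x)(s\wedge t)^{\beta/4},\qquad s,t\in(0,T],\ x\in[0,1].
\end{equation}
A solution is strong if it is adapted to the completed filtration of $(W,\xi)$.
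\end{definition}

Defining solutions by mollification is customary for distributional drifts; see \cite{ABLM}.

\begin{condition}\label{cond}
The drift is bounded and Borel, and $H\in\CC^\beta$ for some $\beta>\alpha-1/4$.
\end{condition}

\begin{theorem}[Comparison theorem]\label{comp}
Let $Y^{(1)},Y^{(2)}$ be solutions to \eqref{spde} with drifts $G_1,G_2$ and with the same $H$, noises and boundary data. Assume Condition \ref{cond} for both equations. If $G_1\le G_2$ and $Y^{(1)}_0\le Y^{(2)}_0$, then almost surely $Y^{(1)}_t(x)\le Y^{(2)}_t(x)$ for all $t$ and $x$.
\end{theorem}

\begin{corollary}[Pathwise uniqueness]\label{uniq}
Under Condition \ref{cond}, two solutions to \eqref{spde} with the same noises and data are indistinguishable.
\end{corollary}

\begin{theorem}[Existence]\label{exist}
Under Condition \ref{cond}, equation \eqref{spde} has a strong solution for each of the boundary conditions (C1)--(C4).
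\end{theorem}

For bounded covariance, and more generally for $\alpha<1/4$, these results apply to \emph{all bounded measurable $G$ and $H$}, with the ordinary notion of solution. This includes the three counterexamples above. For $\alpha=0$ they also apply to every $H\in L^q(\R)$ with $q>4$. For each $\alpha<1$ the exponent $\alpha-1/4$ is below the exponent $1/2+\alpha/4$ known for \eqref{old}. Both tend to $3/4$ as $\alpha\to1$.

The solution depends continuously on $H$ in a weak norm.

\begin{theorem}[Stability]\label{stab}
Let $G$ be bounded and Lipschitz, and let $\beta>\alpha-1/4$. There is $\vartheta=\vartheta(\alpha,\beta)>0$ with the following property. For all $R,T>0$ there is $C$ such that, if $[H]_\beta,[\hat H]_\beta\le R$, the corresponding solutions with the same noises and data satisfy
\[
\sup_{t\le T}\E\|Y_t-\hat Y_t\|_{L^1}\le C[H-\hat H]_{-1}^{\vartheta}.
\]
\end{theorem}

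For example, let $\alpha<1/4$ and let $H$ be bounded and periodic with mean $\bar H$. Then $[H(\cdot/\varepsilon)-\bar H]_{-1}\le C\varepsilon$. So the solutions with coefficient $H(\cdot/\varepsilon)$ converge in $L^1$, at a polynomial rate, to the solution with the constant coefficient $\bar H$.

Finally we consider systems, for which there is no comparison principle.

\begin{theorem}[Systems]\label{sys}
Let $W^1,\dots,W^n,\xi^1,\dots,\xi^n$ be independent copies of $W$ and $\xi$. Let $G:\R^n\to\R^n$ be bounded and Lipschitz, and let $H:\R^n\to\R^{n\times n}$ be bounded and H\"older continuous of order $\beta>\alpha$. Then the system
\[
\partial_tY^i=\tfrac12\Delta Y^i+G^i(Y)+\sum_jH^{ij}(Y)\dot W^j+\sigma\dot\xi^i,\qquad 1\le i\le n,
\]
with the same type of boundary condition for all components, has a pathwise unique strong solution.
\end{theorem}

Several earlier works regularize a diffusion coefficient by a second noise. Prokaj \cite{Prokaj} proved pathwise uniqueness for Tanaka's equation perturbed by an independent Brownian motion. Galeati and Harang \cite{GH} and Catellier and Harang \cite{CH} added a sufficiently irregular function of time to equations driven by fractional or by purely spatial noise. For It\^o equations with such a perturbation, Bechtold and Hofmanov\'a \cite{BHo} and Bechtold and Harang \cite{BHa} proved weak existence. We know of no earlier pathwise uniqueness theorem for \eqref{spde} with a general measurable $H$.

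The idea of the proof is as follows. The white noise cancels in the difference of two solutions $U$ and $V$, but it makes each of them oscillate in space. After averaging against the heat kernel, $(H(U)-H(V))\dot W$ is then no larger than a white noise of intensity about $|U-V|^{1+\beta-\alpha}$, plus a remainder. Condition \ref{cond} says that this exponent exceeds $3/4$. We do not prove that the condition is optimal.

We obtain the averaging from a version of the It\^o--Tanaka trick \cite{FGP}, applied to the frozen stochastic convolution as in \cite{VZ}. We then sum short-time errors by means of an $L^1$ bound that does not depend on the noise coefficient. That step is modeled on the short-time comparison method of \cite{LXY}. The passage to measurable drifts follows \cite{GP}.

Section 2 collects estimates for the heat equation, and Section 3 contains the averaging estimates. In Section 4 we treat Lipschitz drifts and prove Theorem \ref{stab}. Theorems \ref{comp} and \ref{exist} are proved in Section 5, and Theorem \ref{sys} in Section 6.

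\textit{Notation:} Replacing $Y$ by $Y/\sigma$, we assume $\sigma=1$. A function is \emph{smooth} if it and all its derivatives are bounded. Times range over a bounded interval $[0,T]$, and moment exponents satisfy $q\ge2$. Constants $C$ may depend on $T$, $q$, $\kappa_0$ and the exponents.

\section{Estimates for the heat equation with boundary conditions}

Put $\varrho(\tau,y)=\int_0^\tau p_{2r}(y,y)\dd r$. This is the variance at $y$ of the convolution of $\xi$ over a time interval of length $\tau$.

\begin{lemma}\label{kernel}
For $0<t\le 2T$ and $x,y\in[0,1]$,
\begin{gather}
0\le p_t(x,y)\le C\theta_t(x)\theta_t(y)\varphi_{2t}(x-y),\qquad
\varrho(t,y)\ge C^{-1}\sqrt t\,\theta_t(y),\label{k1}\\
\int_0^1\big(|\partial_xp_t(x,y)|+|\partial_tp_t(x,y)|\big)\dd y\le C/t.\label{k2}
\end{gather}
\end{lemma}

\begin{proof}
The method of images gives \eqref{k2}. Under (C2) it also gives $\varphi_t(x-y)\le p_t(x,y)\le C\varphi_t(x-y)$, and hence \eqref{k1}. Reflection at the Neumann endpoint reduces (C3) and (C4) to Dirichlet conditions on an interval of length $2$.

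In the Dirichlet case, suppose that $0$ is the endpoint nearest to $x$. Comparison with the half-line gives $p_t(x,y)\le\varphi_t(x-y)(1\wedge 2xy/t)$. Since $y\le x+|x-y|$, this is at most $C\theta_t(x)\varphi_{2t}(x-y)$. Symmetry and the Chapman--Kolmogorov equation supply the factor $\theta_t(y)$. Finally, comparison with the interval $(y-d(y),y+d(y))$ and scaling give $p_{2r}(y,y)\ge C^{-1}r^{-1/2}$ for $r\le d(y)^2$. Integrating in $r$ bounds $\varrho$ from below.
\end{proof}

We use the standard smoothing properties of $\Gamma_\varepsilon$; see \cite[Chapter 2]{BCD}. It is a contraction on each $\CC^e$. For $\varepsilon$ in a bounded set,
\begin{gather}
[(\Gamma_\varepsilon f)^{(k)}]_0\le C\varepsilon^{(e-k)/2}[f]_e\qquad(e<k),\label{b1}\\
[f-\Gamma_\varepsilon f]_{e'}\le C\varepsilon^{(e-e')/2}[f]_e,\qquad
[\Gamma_\varepsilon f]_{e''}\le C\varepsilon^{(e-e'')/2}[f]_e\qquad(e'<e\le e'').\label{b2}
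\end{gather}
For fixed $y\in(0,1)$ write $f_\tau=\Gamma_{\varrho(\tau,y)}f$. By \eqref{k1} and \eqref{b1},
\begin{equation}\label{smooth}
\theta_\tau(y)^{k\vee1}\,[f_\tau^{(k)}]_0\le C\tau^{(e-k)/4}[f]_e,\qquad 0\le k\le3,\quad -1\le e<k\wedge1,
\end{equation}
because the remaining power $(k\vee1)+(e-k)/2$ of $\theta_\tau(y)$ is nonnegative.

\begin{lemma}\label{two}
Let $0<l\le s\wedge t$.

(i) For every $L^2[0,1]$-valued random field $B$,
\[
\|p_t^xB\|_q\le C\omega_t(x)\sup_{0<y<1}\theta_l(y)\|B(y)\|_q.
\]

(ii) Let $\alpha-1<b<0$. Let $J$ be a bounded predictable field such that $\theta_{s-r}(y)\|J_r(y)\|_q\le K(s-r)^{(b-1)/4}$, and put
\[
N(y)=\int_{s-l}^s\int_0^1J_r(y)p_{s-r}(y,z)\xi(\dd r,\dd z).
\]
Then $\|p_t^xN\|_q\le CK\omega_t(x)\,l^{b/4}$.
\end{lemma}

\begin{proof}
(i) Apply Minkowski's inequality in $L^{q/2}(\Omega)$ to $|p_t^xB|_\HH^2$. Then use \eqref{k1}, the inequality $\theta_t\le\theta_l$, and
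\[
\iint|y-y'|^{-\alpha}\varphi_{2t}(x-y)\varphi_{2t}(x-y')\dd y\dd y'\le Ct^{-\alpha/2}.
\]

(ii) The variable $p_t^xN$ is the terminal value of an $\HH$-valued martingale with scalar quadratic variation
\[
\int_{s-l}^s\dd r\iint\kappa(y,y')p_t^x(y)p_t^x(y')J_r(y)J_r(y')p_{2(s-r)}(y,y')\dd y\dd y'.
\]
We have $\int|z|^{-\alpha}\varphi_{4\tau}(z)\dd z\le C\tau^{-\alpha/2}$. The Burkholder--Davis--Gundy (BDG), Minkowski and Young inequalities and \eqref{k1} therefore give
\[
\|p_t^xN\|_q^2\le CK^2\|p_t^x\|_{L^2}^2\int_0^l\tau^{(b-1-\alpha)/2}\dd\tau
\le CK^2\theta_t(x)^2\,t^{-1/2}\,l^{(1-\alpha)/2}\,l^{b/2}.
\]
Now use $l\le t$.
\end{proof}

The next lemma is standard. Its point is that the bound in (ii) does not involve $\eta$.

\begin{lemma}\label{linear}
Let $\lambda,\eta,\zeta$ be bounded predictable fields, and let $w_0\in L^2(\Omega\times[0,1])$ be $\F_0$-measurable. The equation
\[
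w_t(x)=P_tw_0(x)+\int_0^tP_{t-s}(\lambda_sw_s+\zeta_s)(x)\dd s+\int_0^tp^x_{t-s}\eta_sw_s\,\dd W_s
\]
has a unique solution with $\sup_{t\le T}\E\|w_t\|_{L^2}^2<\infty$. Moreover:

(i) if $w_0\ge0$ and $\zeta\ge0$, then $w\ge0$;

(ii) if $\zeta=0$ and $|\lambda|\le L$, then $\E\|w_t\|_{L^1}\le e^{Lt}\E\|w_0\|_{L^1}$.
\end{lemma}

\begin{proof}
By \eqref{kappa} and \eqref{k1}, $\int_0^1|p_t^x\phi|_\HH^2\dd x\le Ct^{-\alpha/2}\|\phi\|_{L^2}^2$. Picard iteration then gives existence and uniqueness.

Choose an orthonormal basis $(\phi_j)$ of $\HH$ consisting of bounded functions. Let $w^n$ solve the equation with $W$ projected on the first $n$ basis vectors. Its noise term is $\sum_{j\le n}\eta e_jw^n\dd B^j$, where the $B^j$ are independent Brownian motions and the functions $e_j=\int\kappa(\cdot,y)\phi_j(y)\dd y$ are bounded. Under the assumptions of (i), It\^o's formula for $\|(w^n_t)^-\|_{L^2}^2$ and Gronwall's lemma give $w^n\ge0$; this is the usual maximum principle, cf.\ \cite{Krylov}. The first inequality of this proof, dominated convergence and Gronwall's lemma give $\E\|w^n_t-w_t\|_{L^2}^2\to0$. This proves (i).

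For (ii), write $w$ as the difference of the solutions started from $w_0^+$ and $w_0^-$. Both are nonnegative. Take expectations, integrate in $x$ and apply Gronwall's lemma.
\end{proof}

\section{Averaging estimates}

Fix $\nu\ge0$ with $\alpha+2\nu<1$. We call a random field $U$ \emph{admissible} if $U_s(y)=M_s(s,y)$, where for $r\le s$
\begin{equation}\label{M}
\begin{aligned}
M_r(s,y)={}&M_0(s,y)+\int_0^rP_{s-u}g_u(y)\dd u+\int_0^ra_u(s-u,y)\,\dd W_u\\
&+\int_0^r\!\!\int_0^1p_{s-u}(y,z)\xi(\dd u,\dd z).
\end{aligned}
\end{equation}
Here $M_0$ is $\F_0$-measurable, $g$ is a predictable field with $|g|\le A$, and $a$ is predictable, $\HH$-valued and satisfies
\begin{equation}\label{adm}
\|a_s(t,x)\|_q\le A_q\,\omega_t(x)(s\wedge t)^{-\nu/4}\qquad\text{for all }q\ge2.
\end{equation}
We always work with jointly measurable versions. Constants may now depend on the \emph{admissibility constants} $A$ and $(A_q)$, but never on $M_0$.

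For $0<l\le s$ we use the notation
\[
\tau=s-r,\qquad \tau_*=\tau\wedge(l-\tau),\qquad s-l<r<s.
\]
Note that $r\wedge\tau\ge\tau_*$.

\begin{lemma}\label{ito}
Let $U$ be admissible, $f$ smooth, $y\in(0,1)$ and $0<l\le s$. Write $M_r=M_r(s,y)$ and $a_r=a_r(\tau,y)$. Then $f(U_s(y))=I_0(y)+I_1(y)+I_2(y)$, where
\begin{align*}
I_0(y)&=f_l(M_{s-l}),\qquad\quad
I_1(y)=\int_{s-l}^s\int_0^1f_\tau'(M_r)p_\tau(y,z)\xi(\dd r,\dd z),\\
I_2(y)&=\int_{s-l}^sf_\tau'(M_r)a_r\,\dd W_r+\int_{s-l}^s\Big(f_\tau'(M_r)P_\tau g_r(y)+\tfrac12f_\tau''(M_r)|a_r|_\HH^2\Big)\dd r.
\end{align*}
\end{lemma}

\begin{proof}
Apply It\^o's formula to $f_{s-r}(M_r)$. Since $W$ and $\xi$ are independent, $\dd\langle M\rangle_r=(p_{2\tau}(y,y)+|a_r|_\HH^2)\dd r$. The contribution of the first summand cancels against $\partial_rf_{s-r}=-\frac12p_{2\tau}(y,y)f_\tau''$.
\end{proof}

\begin{proposition}\label{A}
Let $\alpha-1<b<0$ and $\alpha+\nu-1<c<0$. If $U$ is admissible and $f$ is smooth, then
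\[
\|p_t^xf(U_s)\|_q\le C\omega_t(x)\big((s\wedge t)^{b/4}[f]_b+[f]_c\big).
\]
\end{proposition}

\begin{proof}
Use Lemma \ref{ito} with $l=s\wedge t$. By \eqref{smooth} with $e=b$ and Lemma \ref{two}, the terms $I_0$ and $I_1$ contribute at most $C\omega_t(x)l^{b/4}[f]_b$.

In $I_2$, each factor $a_r$ or $P_\tau g_r(y)$ carries a factor $\theta_\tau(y)$, by \eqref{adm} and \eqref{k1}. So the BDG inequality and \eqref{smooth} with $e=c$ give
\begin{equation}\label{I2}
\begin{aligned}
\|I_2(y)\|_q\le C[f]_c\Big\{&\Big(\int_0^l\tau^{(c-1-\alpha)/2}\tau_*^{-\nu/2}\dd\tau\Big)^{1/2}
+\int_0^l\tau^{(c-1)/4}\dd\tau\\
&+\int_0^l\tau^{(c-2-2\alpha)/4}\tau_*^{-\nu/2}\dd\tau\Big\}\le C[f]_c.
\end{aligned}
\end{equation}
The integrals converge because $c>\alpha+\nu-1>2(\alpha+\nu-1)$. Lemma \ref{two}(i) completes the proof.
\end{proof}

\begin{lemma}\label{ac}
Fix $s>0$ and $y\in(0,1)$. Let $U^n$ be admissible with common constants, and suppose that $U^n_s(y)\to Z$ in probability. Let $F_n,F$ be uniformly bounded Borel functions with $F_n\to F$ Lebesgue-a.e. Then $F_n(U^n_s(y))\to F(Z)$ in $L^1(\Omega)$.
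\end{lemma}

\begin{proof}
Fix $c$ as in Proposition \ref{A}, and put $Z_n=U^n_s(y)$. Take expectations in Lemma \ref{ito} with $l=s$. By \eqref{smooth} and \eqref{I2}, $|\E f(Z_n)|\le C_{s,y}[f]_c$ for smooth $f$. So by \eqref{b2},
\[
|\E f(Z_n)-\E\,\Gamma_\varepsilon f(Z_n)|\le C_{s,y}\,\varepsilon^{|c|/2}[f]_0 .
\]
This inequality passes to $Z$. It is a bound in total variation, so it holds for all bounded Borel $f$.

Now let $\psi_k\to0$ boundedly and a.e. Then $\Gamma_\varepsilon|\psi_k|\to0$ locally uniformly for each $\varepsilon$. By tightness and the last display, $\E|\psi_k(Z')|\to0$ uniformly in $Z'\in\{Z,Z_1,Z_2,\dots\}$. Apply this to $\psi_k=F_k-F$ and to $\psi_k=F-\Gamma_{1/k}F$. Since $\Gamma_{1/k}F(Z_n)\to\Gamma_{1/k}F(Z)$ in $L^1(\Omega)$ for each $k$, the lemma follows.
\end{proof}

Next we compare two admissible fields. Fix $\delta>0$ with $\alpha+2\nu+\delta<1$, and from now on put
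\begin{equation}\label{bc}
b=\alpha-1+\delta,\qquad c=b+\nu,\qquad\text{so that }-1<b\le c<-\nu .
\end{equation}
Let $U,V$ be admissible on $[0,h]$, $h\le1$, with the same $M_0$. Put $D=a^U-a^V$ and
\[
X_q=h^{(1+\delta)/4}\sup_{\substack{0<s,t\le h\\0<x<1}}\frac{\|D_s(t,x)\|_q}{\omega_t(x)(s\wedge t)^{b/4}},\qquad
m_q=X_q+h\sup_{s\le h,\;x}\|g^U_s(x)-g^V_s(x)\|_q .
\]
By \eqref{adm}, $X_q\le C$. Moreover,
\[
\int_0^s\tau^{-\alpha/2}(\tau\wedge(s-\tau))^{b/2}\dd\tau=Cs^{(1+\delta)/2},
\]
and $\theta_\tau$ decreases in $\tau$. So \eqref{M} and the BDG inequality give, with $\theta_0=1$,
\begin{equation}\label{dM}
\|M^U_r(s,y)-M^V_r(s,y)\|_q\le C\theta_{s-r}(y)\,m_q,\qquad r\le s\le h.
\end{equation}

\begin{proposition}\label{B}
For smooth $f$ and $0<s,t\le h$,
\[
\|p_t^x(f(U_s)-f(V_s))\|_q\le C\omega_t(x)\Big((s\wedge t)^{b/4}[f]_{b+1}+[f]_{c+1}+h^{-1/4}[f]_0\Big)m_{3q}.
\]
If $a^U$ and $a^V$ also satisfy \eqref{adm} with $q=\infty$, then $m_{3q}$ may be replaced by $m_q$.
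\end{proposition}

\begin{proof}
Apply Lemma \ref{ito} to $U$ and $V$ with $l=s\wedge t$, and subtract. Combine the mean value theorem, \eqref{dM}, and \eqref{smooth} for $k+1$ and $e+1$. This gives
\begin{equation}\label{df}
\theta_\tau(y)^k\|f_\tau^{(k)}(M^U_r)-f_\tau^{(k)}(M^V_r)\|_q\le C\tau^{(e-k)/4}[f]_{e+1}m_q
\end{equation}
for $k=0,1,2$ and $e\in\{b,c\}$. By Lemma \ref{two} and \eqref{df} with $e=b$, the differences of the terms $I_0$ and $I_1$ contribute at most $C\omega_t(x)l^{b/4}[f]_{b+1}m_q$.

Write $I_2^U-I_2^V=R_1+R_2$. Here $R_1$ is $I_2^U$ with each $f_\tau^{(k)}(M^U_r)$ replaced by $f_\tau^{(k)}(M^U_r)-f_\tau^{(k)}(M^V_r)$. H\"older's inequality, \eqref{df} with $e=c$, and the computation \eqref{I2} give
\[
\|R_1(y)\|_q\le C[f]_{c+1}m_{3q}.
\]
With $D_r=D_r(\tau,y)$, the remainder is
\begin{align*}
R_2(y)={}&\int_{s-l}^sf_\tau'(M^V_r)D_r\,\dd W_r+\frac12\int_{s-l}^sf_\tau''(M^V_r)(D_r,a^U_r+a^V_r)_\HH\,\dd r\\
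&+\int_{s-l}^sf_\tau'(M^V_r)P_\tau(g^U_r-g^V_r)(y)\dd r .
\end{align*}
Use \eqref{smooth} with $e=0$. The first two terms have $L^q$-norm at most $C[f]_0h^{-(1+\delta)/4}X_{2q}$ times
\[
\Big(\int_0^l\tau^{-(1+\alpha)/2}\tau_*^{b/2}\dd\tau\Big)^{1/2}+\int_0^l\tau^{-(1+\alpha)/2}\tau_*^{(b-\nu)/4}\dd\tau
\le C\big(l^{\delta/4}+l^{(1-\alpha-\nu+\delta)/4}\big)\le Ch^{\delta/4}.
\]
The third has $L^q$-norm at most $C[f]_0h^{3/4}\cdot h^{-1}m_q$. Hence $\|R_2(y)\|_q\le Ch^{-1/4}[f]_0m_{2q}$, and Lemma \ref{two}(i) gives the result.

The moment exponent was raised only to separate the factors $a^U$ and $a^V$. This proves the last assertion.
\end{proof}

The last lemma of this section shows that \eqref{adm} holds uniformly along smooth approximations of a distribution.

\begin{lemma}\label{apriori}
Suppose that $\nu=0$ or $\alpha+\nu<1/4$. Let $V$ have the form \eqref{M} with $|g|\le A$ and $a_s(t,x)=p_t^xF(V_s)$, where $F$ is smooth and $[F]_{-\nu}\le R$. Then \eqref{adm} holds with constants that depend on $F$ only through $R$.
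\end{lemma}

\begin{proof}
We always have $|a_s(t,x)|_\HH\le C[F]_0\,\omega_t(x)$. This settles the case $\nu=0$, so let $\nu>0$. For $0<\ell\le1$, let $K(\ell)$ be the least constant such that, for all $r<s$, $t$ and $x$, almost surely,
\[
\E\big[|a_s(t,x)|_\HH^2\,\big|\,\F_r\big]^{1/2}\le K(\ell)\,\omega_t(x)\big((s-r)\wedge t\wedge\ell\big)^{-\nu/4}.
\]
Then $K(\ell)\le C[F]_0\ell^{\nu/4}$, and $K(\ell)\le K(\ell')\le(\ell'/\ell)^{\nu/4}K(\ell)$ for $\ell\le\ell'$. So $K$ is continuous and $K(0+)=0$.

Fix $r<s$, $t$ and $x$. Apply Lemma \ref{ito} to $F(V_s(y))$ with $l=(s-r)\wedge t\wedge\ell$. For $s-l\le v\le s$ put
\[
J_v=\int_v^s(s-u)^{-(1+\alpha+\nu)/2}\,\frac{|a_u(s-u,y)|_\HH^2}{\omega_{s-u}(y)^2}\,\dd u .
\]
By \eqref{smooth} with $e=-\nu$, the martingale part of $I_2(y)$ has quadratic variation at most $CR^2J_{s-l}$. The other part is bounded by $CR(1+J_{s-l})$. The definition of $K$ and the inequality $\alpha+2\nu<1/2$ give
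\[
\E[J_v\mid\F_v]\le CK(\ell)^2\ell^{(1-\alpha-2\nu)/2}\le CK(\ell)^2\ell^{1/4}.
\]
Write $J_{s-l}^n$ as $n!$ times an integral over ordered times and condition successively, as in Khasminskii's lemma. This yields
\[
\E[J_{s-l}^n\mid\F_{s-l}]\le n!\,\big(CK(\ell)^2\ell^{1/4}\big)^n.
\]

Now apply Lemma \ref{two} under $\PP(\,\cdot\mid E)$ for $E\in\F_{s-l}$. The terms $I_0$ and $I_1$ are treated as in Proposition \ref{A}, with $-\nu$ in place of $b$. We obtain
\begin{equation}\label{boot}
\E\big[|a_s(t,x)|_\HH^q\,\big|\,\F_r\big]^{1/q}\le C_qR\,\big(1+K(\ell)^2\ell^{1/4}\big)\,\omega_t(x)\,l^{-\nu/4},
\end{equation}
where $C_q$ does not depend on $F$ or $\ell$. In particular $K(\ell)\le C_2R(1+K(\ell)^2\ell^{1/4})$.

Choose $\ell_0\le1$ with $(2C_2R)^2\ell_0^{1/4}<1$. Then $K$ cannot take the value $2C_2R$ on $(0,\ell_0]$, so $K(\ell_0)<2C_2R$ by continuity. Take $\ell=\ell_0$ and $r=0$ in \eqref{boot}.
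\end{proof}

\section{Proof of Theorem \ref{stab}}

If $\beta>\alpha$, then $\CC^\beta\subset\CC^\alpha$. So in Sections 4 and 5 we may assume $\alpha-1/4<\beta\le\alpha$. Put
\[
\nu=\max(-\beta,0),\qquad\delta_1=\tfrac14+\beta-\alpha,\qquad\delta_2=\tfrac{1-\alpha}4-\nu,\qquad\delta=\tfrac12(\delta_1\wedge\delta_2).
\]
Then $\delta_1>0$. Also $\delta_2>0$, since $\delta_2\ge\delta_1$ when $\beta<0$. Hence $\alpha+2\nu+\delta<1$, and Section 3 applies with $b,c$ given by \eqref{bc}. Note that $c<\beta$.

Every solution $Y$ is admissible, with $a_s(t,x)=p_t^xH(Y_s)$. This follows from Lemma \ref{two}(i) if $\beta\ge0$, and from \eqref{class} if $\beta<0$. In all cases
\[
p_t^x\,\Gamma_\varepsilon H(Y_s)\to p_t^xH(Y_s)\quad\text{in probability};
\]
for $\beta=0$ this is a consequence of Lemma \ref{ac}. Since $[\Gamma_\varepsilon H-H]_c\to0$, Proposition \ref{A} and Fatou's lemma give, for smooth $f$,
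\begin{equation}\label{AH}
\|p_t^xH(Y_s)-p_t^xf(Y_s)\|_q\le C\omega_t(x)\big((s\wedge t)^{b/4}[H-f]_b+[H-f]_c\big).
\end{equation}

The identity $\int p_u(x,y)a_s(t,y)\dd y=a_s(t+u,x)$ passes from $\Gamma_\varepsilon H$ to $H$ by dominated convergence. Put $Z=Y-\tilde Y$. The stochastic Fubini theorem then gives, for $r\le t$,
\begin{equation}\label{restart}
\begin{aligned}
Z_t(x)={}&P_{t-r}Z_r(x)+\int_r^tP_{t-s}G(Y_s)(x)\dd s+\int_r^tp^x_{t-s}H(Y_s)\,\dd W_s\\
&+\int_r^t\!\!\int_0^1p^x_{t-s}(y)\xi(\dd s,\dd y).
\end{aligned}
\end{equation}
In particular $Y_{r+\cdot}$ is admissible for the filtration $(\F_{r+\cdot})$, with the same constants.

\begin{lemma}\label{closed}
Let $Y^n$ be solutions with coefficients $(G_n,H_n)$, common data and noises, and common admissibility constants. Suppose that $G_n\to G$ boundedly and a.e., and that either $H_n=H$ for all $n$ or $H_n=\Gamma_{1/n}H$ for all $n$. If $(Y^n_t)$ is Cauchy in $L^1(\Omega\times[0,1])$ for every $t$, then the limit has a version that is a solution with coefficients $(G,H)$ and with the same admissibility constants.
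\end{lemma}

\begin{proof}
Put $Z^n=Y^n-\tilde Y$. By \eqref{restart} and \eqref{adm},
\[
\|Z^n_t(x)-P_{t-r}Z^n_r(x)\|_q\le C(t-r)^{1/4},\qquad \|Z^n_t(x)\|_q\le Ct^{1/4}.
\]
Let $t\le t'$ and $\rho=|t-t'|+|x-x'|\le1$. Use these bounds at $(t,x)$ and $(t',x')$ with $r=(t-\sqrt\rho)^+$, and apply \eqref{k2}. We get
\begin{equation}\label{holder}
\|Z^n_t(x)-Z^n_{t'}(x')\|_q\le C\rho^{1/8}.
\end{equation}
So $Y^n_t(x)$ converges in $L^1(\Omega)$ for every $(t,x)$. By Kolmogorov's criterion the limit has a continuous version $Y$. The drift integrals converge by Lemma \ref{ac}.

For smooth $f$ we have $p_t^xf(Y^n_s)\to p_t^xf(Y_s)$ in $L^q$. Hence the inequality of Proposition \ref{A} holds for $Y$. It shows that $p_t^x\,\Gamma_\varepsilon H(Y_s)$ is Cauchy in $L^q$ as $\varepsilon\to0$. If $\beta<0$, it also gives \eqref{class}, on taking both of its exponents equal to $\beta$. If $\beta\ge0$, then $p_t^xH_n(Y^n_s)$ converges to the ordinary product $p_t^xH(Y_s)$, by Lemma \ref{ac}. If $\beta<0$, the same convergence follows from \eqref{AH} for $Y^n$ with $f=\Gamma_\varepsilon H$, on letting $n\to\infty$ and then $\varepsilon\to0$.

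Thus \eqref{adm} passes to the limit. It also dominates the integrands, so the $W$-integrals converge in $L^2$.
\end{proof}

In the rest of this section $G$ is bounded and Lipschitz. For smooth $F$, the equation with coefficients $(G,F)$ has a unique solution by Picard iteration; see \cite{Walsh}. This solution may be started at any time $r$ from the value $Y_r$, in the sense of \eqref{restart}.

\begin{lemma}\label{step}
Let $Y$ be a solution with coefficients $(G,H)$, let $F$ be smooth, and let $[H]_\beta,[F]_\beta\le R$. Let $V$ be the solution with coefficients $(G,F)$ started from $Y_r$ at time $r$. Then, for $0<h\le1$ and $r\le t\le r+h$,
\[
\sup_x\|Y_t(x)-V_t(x)\|_2\le C\big(h^{1+\delta}+[H-F]_c\big).
\]
The constant depends on $G$, $R$ and the admissibility constants of $Y$, but not on $h$, on $r\le T$, or otherwise on $F$.
\end{lemma}

\begin{proof}
Shift time so that $r=0$. By \eqref{restart} and Lemma \ref{apriori}, $Y$ and $V$ are admissible with the same $M_0$ and with constants as stated. Put $f=\Gamma_{h^2}H$. By \eqref{b2},
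\begin{gather*}
[f]_{b+1}+h^{-1}[H-f]_b\le Ch^{\beta-\alpha-\delta},\\
[f]_{c+1}+h^{-1}[H-f]_c\le Ch^{\beta-\alpha-\nu-\delta},\qquad
[f]_0\le Ch^{-\nu}.
\end{gather*}
Decompose
\[
D_s(t,x)=\big(p_t^xH(Y_s)-p_t^xf(Y_s)\big)+p_t^x\big(f(Y_s)-f(V_s)\big)+p_t^x(f-F)(V_s).
\]
Estimate the three terms by \eqref{AH}, Proposition \ref{B} and Proposition \ref{A}, respectively. We have $(s\wedge t)^{-b/4}\le h^{-b/4}$ and $[H-F]_b\le[H-F]_c$. Therefore
\[
X_q\le Ch^{(1+\delta)/4}\Big(h^{\beta-\alpha-\delta}+h^{-b/4}\big(h^{\beta-\alpha-\nu-\delta}+h^{-1/4-\nu}\big)\Big)(h+X_{3q})+C[H-F]_c .
\]
Since $(1+\delta-b)/4=(2-\alpha)/4$, the three powers of $h$ are
\[
\delta_1-\tfrac34\delta,\qquad\delta_1+\delta_2-\delta,\qquad\delta_2 .
\]
Each is at least $\delta$. Hence
\[
X_q\le C_qh^\delta(h+X_{3q})+C_q[H-F]_c\qquad\text{for every }q\ge2.
\]
Starting from $q=2$, iterate this inequality $n$ times, where $n\delta\ge1+\delta$. Then use $X_{2\cdot3^n}\le C$. We obtain
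\[
X_2\le C\big(h^{1+\delta}+[H-F]_c\big).
\]

Finally, $\|Y_s(y)-V_s(y)\|_2\le C(h+X_2)$ for $s\le h$, by \eqref{dM}. Since $G$ is Lipschitz, the drift integrals of $Y$ and $V$ differ by at most $Ch(h+X_2)$ in $L^2$. Their $W$-integrals differ by at most $CX_2$.
\end{proof}

\begin{proposition}\label{lip}
Theorems \ref{comp} and \ref{exist} hold for bounded Lipschitz drifts. The admissibility constants of the solution depend on the coefficients only through bounds on $[G]_0$ and $[H]_\beta$.
\end{proposition}

\begin{proof}
Let $Y$ and $F$ be as in Lemma \ref{step}. Let $Y^F$ be the solution with coefficients $(G,F)$ and the same data. Take a partition $0=t_0<\dots<t_n=t\le T$ with steps at most $h$ and $n\le C/h$. Let $V^k$ be the solution with coefficients $(G,F)$ started from $Y_{t_k}$ at time $t_k$. Thus $V^0_t=Y^F_t$ and $V^n_t=Y_t$.

After time $t_{k+1}$, the difference $V^{k+1}-V^k$ solves the equation of Lemma \ref{linear}. Here $\zeta=0$, and $\lambda$ and $\eta$ are difference quotients of $G$ and $F$. By part (ii) of that lemma,
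\[
\E\|V^{k+1}_t-V^k_t\|_{L^1}\le e^{T\,\mathrm{Lip}(G)}\,\E\|Y_{t_{k+1}}-V^k_{t_{k+1}}\|_{L^1}.
\]
Sum over $k$ and apply Lemma \ref{step}. The result is
\[
\E\|Y_t-Y^F_t\|_{L^1}\le C\big(h^\delta+h^{-1}[H-F]_c\big),\qquad 0<h\le1.
\]
Since $[H-F]_c\le2R$, optimizing in $h$ gives
\begin{equation}\label{main}
\sup_{t\le T}\E\|Y_t-Y^F_t\|_{L^1}\le C[H-F]_c^{\delta/(1+\delta)}.
\end{equation}

Let $Y^n$ be the strong solution with coefficient $\Gamma_{1/n}H$. By Lemma \ref{apriori}, these solutions have common admissibility constants. So \eqref{main}, applied to pairs of them, shows that they form a Cauchy sequence. By Lemma \ref{closed} the limit is a strong solution, with constants as stated. Applied to an arbitrary solution $Y$, \eqref{main} shows that $Y$ equals this limit.

For smooth $H$, the comparison follows from Lemma \ref{linear}(i) with $w=Y^{(2)}-Y^{(1)}$ and $\zeta=(G_2-G_1)(Y^{(1)})$. It is preserved in the limit.
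\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Take $F=\Gamma_{1/n}\hat H$ in \eqref{main} and let $n\to\infty$. By Proposition \ref{lip}, the constant depends on $H$ and $\hat H$ only through $R$. Since $-1<c<-\nu$, we can write $c=-\gamma-(1-\gamma)\nu$ with $0<\gamma<1$. The definition of the norms gives
\[
[H-\hat H]_c\le[H-\hat H]_{-1}^\gamma[H-\hat H]_{-\nu}^{1-\gamma}\le(2R)^{1-\gamma}[H-\hat H]_{-1}^\gamma .
\]
So the theorem holds with $\vartheta=\gamma\delta/(1+\delta)$.
\end{proof}

\section{Proof of Theorems \ref{comp} and \ref{exist}}

\begin{proof}[Proof of Theorem \ref{exist}]
For $n\le k$ put
\[
G_{n,k}=\min_{n\le j\le k}\Gamma_{1/j}G,\qquad G_n=\inf_{j\ge n}\Gamma_{1/j}G .
\]
The functions $G_{n,k}$ are Lipschitz and bounded by $[G]_0$. Let $Y^{n,k}$ be the corresponding strong solutions from Proposition \ref{lip}. They have common admissibility constants, and so are bounded in $L^2$. They decrease in $k$ and increase in $n$.

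By monotone convergence and Lemma \ref{closed}, $Y^n=\lim_kY^{n,k}$ is a strong solution with drift $G_n$. The sequence $Y^n$ increases, and $G_n\to G$ boundedly and a.e. By Lemma \ref{closed} again, $Y^*=\lim_nY^n$ is a strong solution with drift $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
The solution $Y^*$ just constructed is monotone in $(G,Y_0)$, because each $Y^{n,k}$ is. So it suffices to show that every solution $Y$ equals $Y^*$ on $[0,T]$.

Define an equivalent probability measure and a shifted noise by
\begin{gather*}
\frac{\dd\QQ}{\dd\PP}=\exp\Big(-\int_0^T\!\!\int_0^1G(Y_s(x))\xi(\dd s,\dd x)-\frac12\int_0^T\!\!\int_0^1G(Y_s(x))^2\dd x\dd s\Big),\\
\xi'(\dd s,\dd x)=\xi(\dd s,\dd x)+G(Y_s(x))\dd s\dd x .
\end{gather*}
By Girsanov's theorem, under $\QQ$ the pair $(W,\xi')$ consists of independent $(\F_t)$-noises with the original covariances. The density is square integrable, so \eqref{class} remains valid under $\QQ$ when $\beta<0$. Thus, under $\QQ$, the field $Y$ is a solution with zero drift driven by $(W,\xi')$.

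By Proposition \ref{lip} and its proof, $Y$ is then a fixed measurable function of $(W,\xi')$. Hence so are $\xi$ and $\dd\PP/\dd\QQ$. It follows that the $\PP$-law of $(Y,W,\xi)$ is the same for all solutions. In particular it equals the law of $(Y^*,W,\xi)$. Since $Y^*=\Psi(W,\xi)$ for a measurable map $\Psi$, we conclude that $Y=\Psi(W,\xi)=Y^*$ almost surely.
\end{proof}

Corollary \ref{uniq} follows by applying Theorem \ref{comp} in both directions.

\section{Proof of Theorem \ref{sys}}

Lemma \ref{ito} and Proposition \ref{B} do not use the order of $\R$. For $\R^n$-valued fields, let $\Gamma_\varepsilon$ be the Gaussian semigroup on $\R^n$, and read $f^{(k)}$ as the tensor of $k$th derivatives. The process $a$ now takes values in $\HH^{n\times n}$. Since the $\xi^i$ are independent, the white-noise part of $M$ has covariation matrix $p_{2\tau}(y,y)\,\mathrm{Id}\,\dd r$. So the cancellation in Lemma \ref{ito} is unchanged, and so are the estimates leading to Proposition \ref{B}.

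Take $\nu=0$ and $\delta=(\beta-\alpha)\wedge\frac{1-\alpha}2$. Then $b=c$ and $b+1\le\beta$. Let $H_1,H_2$ belong to $\{H\}\cup\{\Gamma_\varepsilon H:\varepsilon>0\}$. Let $U,V$ be solutions on $[0,h]$ with these coefficients and the same, possibly random, initial value. The coefficients are bounded, so \eqref{adm} holds with $q=\infty$.

By uniform approximation, Proposition \ref{B} applies to the entries of $H_1$. Lemma \ref{two}(i) applies to $(H_1-H_2)(V_s)$. Together they give
\[
X_2\le Ch^{(1-\alpha)/4}m_2+C[H_1-H_2]_0 .
\]
Put $S=\sup_{s\le h,\,x}\|U_s(x)-V_s(x)\|_2$. By \eqref{dM}, $S\le Cm_2$. Since $G$ is Lipschitz, $m_2\le X_2+ChS$. All these quantities are finite. So for a sufficiently small $h$, independent of the initial value,
\[
S\le C[H_1-H_2]_0 .
\]

Taking $H_1=H_2=H$ gives pathwise uniqueness on $[0,h]$. The same inequality shows that the strong solutions with coefficients $\Gamma_\varepsilon H$ converge as $\varepsilon\to0$. The limit has a continuous version by \eqref{holder}. It solves the system, because $G$ and $H$ are bounded and continuous and $\Gamma_\varepsilon H\to H$ uniformly. Repeating the argument on successive intervals of length $h$ completes the proof. \qed

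\end{document}
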